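\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\Z{\mathbb Z}
\newcommand\BB{\mathcal B}
\newcommand\CC{\mathcal C}
\newcommand\MM{\mathcal M}
\newcommand\TT{\mathcal T}
\newcommand\rf{\mathsf r}
\newcommand\Ex{\mathsf E}
\newcommand\Prb{\operatorname{\sf Pr}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ep{\varepsilon}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\ph{\varphi}
\newcommand\Ga{\Gamma}
\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
{\thmnumber{(#2)}\thmname{ #1}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
{\thmnumber{(#2)}\thmname{ #1}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}
\theoremstyle{mydef}
\newtheorem{dfn}[equation]{Definition.}

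\begin{document}
\title[The full Martin boundary of lamplighter groups]
{The full Martin boundary for all centred finite range random walks on lamplighter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Martin compactification of every irreducible, finitely supported, centred random walk on a lamplighter group $F\wr\Z$. This includes simple random walk on each of its Cayley graphs. When the target spreads to infinity on one side, the Martin kernel converges as soon as the lamps and the position do. When it spreads on both sides, the accumulation points form a segment, possibly degenerate, with one end at the constant function. A growth condition on the Green kernel decides whether non-degenerate segments occur. For the standard generators there are uncountably many of them, whereas for the Diestel-Leader generators the boundary is totally disconnected.
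\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Place a lamp at every integer, and let the states of a lamp form a finite group $F$ of order $q\ge2$. A lamplighter travels along the line. In each step he moves a bounded distance and alters some lamps near him, following a fixed random rule. The current configuration $\eta$ and his position $k$ form an element $(\eta,k)$ of the wreath product $\Ga=F\wr\Z$, and the rule is a finitely supported probability measure $\mu$ on $\Ga$. We call $\mu$ \emph{centred} if the mean displacement of the lamplighter is zero. Symmetric measures are centred, so this covers simple random walk with respect to any finite generating set.

Lamplighter walks have been test cases for boundary theory since {\sc Kaimanovich and Vershik} \cite{KV}. See {\sc Lyons and Peres} \cite{LP} for Poisson boundaries, {\sc Revelle} \cite{Rev} for transition probabilities, and {\sc Woess} \cite{Woe} for positive harmonic functions. Non-constant functions of the last kind exist on all groups of exponential growth, by {\sc Amir and Kozma} \cite{AK}.

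Our subject is the behaviour at infinity of the \emph{Green kernel} and the \emph{Martin kernel},
$$
G(x,y)=\sum_{n\ge0}\mu^{*n}(x^{-1}y),\qquad K(x,y)=G(x,y)/G(o,y),
$$
where $o$ is the identity. The \emph{Martin boundary} $\MM$ is the set of pointwise limits of the functions $K(\cdot,y)$ as $y\to\infty$, with the topology of pointwise convergence. Its elements are positive harmonic functions, and every positive harmonic function is an integral of them. To determine the \emph{Martin compactification} $\Ga\cup\MM$ is to find these limits and the sequences that lead to them; see {\sc Woess} \cite{Wbook}. Classical results which hold for general finitely supported measures are those of {\sc Ney and Spitzer} \cite{NS} on $\Z^d$ and of {\sc Ancona} \cite{Anc} on hyperbolic groups.

For solvable groups of exponential growth, the first result is due to {\sc Brofferio and Woess} \cite{BW1}. They treated nearest neighbour walks on the Diestel-Leader graphs, among which is one particular Cayley graph of $\Z_q\wr\Z$. In the centred case they found the compactification induced by the two underlying trees. Their proof uses that $G(x,y)$ depends on the lamps only through the leftmost and the rightmost site where $x$ and $y$ differ. In \cite{BW2} they found the minimal harmonic functions for a larger class of walks with this symmetry, and noted the difficulty of obtaining the full compactification even for that class. The standard generators (``walk or switch'') do not have the symmetry, and \cite{Woe} already singles them out as lying beyond those methods.

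In this paper we treat all centred finitely supported measures. Let $y\to\infty$ in such a way that each lamp converges, and the position converges in $\Z\cup\{\pm\infty\}$. With the limit $\zeta$ we associate a harmonic function $H_\zeta$, defined by a series which may diverge. Theorems \ref{green} and \ref{martin} say the following.
\begin{itemize}
\item If $y$ spreads to infinity on one side only, then $H_\zeta$ is finite and $K(\cdot,y)\to H_\zeta/H_\zeta(o)$.
\item If $y$ spreads on both sides and $H_\zeta=\infty$, then $K(\cdot,y)\to1$.
\item If $y$ spreads on both sides and $H_\zeta<\infty$, then the possible limits fill exactly the non-degenerate segment between $1$ and $H_\zeta/H_\zeta(o)$.
\end{itemize}
The third case has no counterpart for the centred walk of \cite{BW1}. In \S\ref{sec-arcs} we show that it occurs if and only if the Green kernel decays, along suitable elements of length about $n$, more slowly than $q^{-n}$. In \S\ref{sec-standard} we verify this for the standard generators.

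In \S\ref{sec-paths} we read a path site by site instead of step by step, in the spirit of {\sc Ray} \cite{Ray} and {\sc Knight} \cite{Kni}. The target configuration is felt only at sites whose lamp is never randomized. These sites form an inhomogeneous pinning model, compare {\sc Giacomin} \cite{Gia}. In \S\ref{sec-line} we show that a gap of length $g$ between them has weight of order $g^{-2}$ or $1/(g\log^2g)$. The core of the paper is \S\ref{sec-green}, where we prove that this model has a unique infinite volume limit for \emph{every} configuration. The compactification is deduced in \S\ref{sec-martin}.

Let us add that the functions $H_\zeta$ are in general not available in closed form, and that different $\zeta$ can give the same function, as they do in \cite{BW1}. Walks with drift are covered only at the bottom of the positive spectrum; see the end of \S\ref{sec-martin}.

\section{Lamplighter paths and their traces}\label{sec-paths}

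The product in $\Ga$ is $(\eta,k)(\eta',k')=(\eta\cdot\eta'(\cdot-k),\,k+k')$. We identify $F$ with the lamp at $0$ and write $t$ for the unit move to the right. Throughout, $\mu$ is finitely supported and centred, and its support generates $\Ga$ as a semigroup. The walk is transient, since $\Ga$ has exponential growth \cite{Wbook}. Positive constants $c,C$, and those implied by $\asymp$, depend only on $\mu$ unless stated otherwise. Intervals are intervals of integers.

\begin{dfn}\label{compact}
For $y=(\eta,k)\in\Ga$, let $[a(y),b(y)]$ be the smallest interval containing $k$ and the support of $\eta$. Let $\overline\Ga$ be the closure of the set of all quadruples $(\eta,k,a(y),b(y))$ in the compact space $F^{\Z}\times(\Z\cup\{\pm\infty\})^3$. A point $\zeta=(\eta,k,a,b)\in\overline\Ga\setminus\Ga$ has $a=-\infty$ or $b=+\infty$. It is \emph{two-sided} if both hold, and \emph{one-sided} otherwise.
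\end{dfn}

\begin{lem}\label{power}
The measure $\mu'=\bigl((\delta_o+\mu)/2\bigr)^{*n}$ has the same positive harmonic functions as $\mu$. Its Green kernel satisfies $G(x,y)\sim\frac n2G'(x,y)$ for each $x$, as $y\to\infty$.
\end{lem}

\begin{proof}
Let $Q$ be the transition matrix of $(\delta_o+\mu)/2$. If $f$ is minimal harmonic for $Q^n$, then $Qf$ is $Q^n$-harmonic and $Qf\le2^{n-1}Q^nf=2^{n-1}f$. So $Qf$ is a multiple of $f$, and therefore $Qf=f$. By the integral representation, this holds for all positive $Q^n$-harmonic functions, in particular for all limits of $G'(\cdot,y)/G'(o,y)$. Now use $2G=(I+Q+\dots+Q^{n-1})G'$.
\end{proof}

Thus we may and do assume that the support of $\mu$ contains $F\cup\{t,t^{-1}\}$.

\smallskip
{\bf Reading letters.} Write $\mu$ as a small positive multiple of the uniform measure on $F$, plus a measure with the same support as $\mu$. We represent the first part by a new letter $\rf$, which \emph{refreshes} the current lamp, that is, gives it a uniform random state. We represent each element in the second part by a fixed non-empty word over $F\cup\{t,t^{-1}\}$, using a single letter when possible. Let $\ell$ be the maximal length of these words.

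Draw independent words, and read one letter per unit of time. The \emph{state} is ``at rest'' between two words. Otherwise it consists of the current word and the number of its letters read so far. Position and state form an irreducible, recurrent Markov chain, whose position changes by at most $1$ in each step. A \emph{path} is a finite sequence of steps of this chain, labelled by their letters. Its \emph{weight} $w$ is the product of the probabilities of the steps.

Fix $x=(\xi,k_0)$ and $y=(\eta,k)$. For a path $\gamma$, set $\ph_j(\gamma)=1$ if $\gamma$ refreshes the site $j$. Otherwise set $\ph_j(\gamma)=q$ if the ordered product of the letters from $F$ read at $j$ is $\xi(j)^{-1}\eta(j)$, and $\ph_j(\gamma)=0$ if it is not. Given the path, the refreshed lamps are independent and uniform. Hence
\begin{equation}\label{pathsum}
G(x,y)=\sum_\gamma w(\gamma)\prod_{j\in\Z}\frac{\ph_j(\gamma)}q\,,
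\end{equation}
where $\gamma$ runs from rest at $k_0$ to rest at $k$. The \emph{span} of $(x,y)$ is the smallest interval containing $k_0$, $k$ and the sites where $\xi\ne\eta$. Every path that contributes to \eqref{pathsum} visits the whole span.

\smallskip
{\bf Traces.} Cut a path that visits $j$ at all times when it stands at $j$. We obtain an initial piece, a sequence of letters from $F\cup\{\rf\}$ and of \emph{excursions} to the left or right of $j$, and a final piece. The initial and final pieces are the \emph{end pieces}. Each lies on one side of $j$, and one of length $0$ counts as left. The \emph{depth} of an excursion is its maximal distance from $j$. Its \emph{type} consists of its side and its first and last states. The weight of a type is the total weight of its excursions.

The \emph{trace} $\si$ at $j$ is obtained by replacing each excursion with its type, and each end piece with its side and its state at $j$. We write $|\si|$ for the number of times spent at $j$, and $w(\si)$ for the product of the weights of the letters and types in $\si$. Note that $\ph_j$ is a function of the trace at $j$. The \emph{sector} of $\si$ is the pair of sides of its end pieces. It is \emph{even} if the two sides agree, and \emph{odd} otherwise. Let $\BB$ be the set of traces without the letter $\rf$. A site whose trace is in $\BB$ is a \emph{bottleneck}.

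A type is \emph{deep} if one of its excursions comes to rest away from $j$. Excursions of the other types have depth at most $\ell$. Consider a piece that is at rest somewhere away from $j$. Keep its part between $j$ and the nearest such rest time, and add letters $t^{\pm1}$. This gives a \emph{connector}: a path of length at most $2\ell$, within distance $\ell$ of $j$, between the state of that piece at $j$ and rest at $j\pm1$.

A trace is \emph{open} if it belongs to some path whose end pieces have positive length, and if it has an end piece or a deep type on each side. We write $\TT$ for the set of open traces in the sector under consideration. If the span extends more than $\ell$ sites beyond $j$ on one side, then every contributing path has an end piece or a deep type on that side.

\smallskip
{\bf Left and right weights.} A \emph{right filling} of $\si$ is a choice of actual paths for its pieces on the right of $j$. Its weight $\bar w$ is the product of their weights, where the weight of each excursion is divided by that of its type. Thus the excursions are independent random excursions of the given types. Set
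$$
R_j(\si)=q^{-j}\!\!\sum_{\text{right fillings}}\!\!\bar w\,\prod_{i>j}\frac{\ph_i}q\,,\qquad
L_j(\si)=q^{j}\!\!\sum_{\text{left fillings}}\!\!\bar w\,\prod_{i<j}\frac{\ph_i}q\,.
$$
We add superscripts $x,y$ when needed. For every $j$ in the span,
\begin{equation}\label{cut}
G(x,y)=q^{-1}\sum_\si L_j(\si)\,w(\si)\,\ph_j(\si)\,R_j(\si).
\end{equation}

For $j<u$, let $T_{j,u}(\si,\tau)$ be the sum of $\bar w\prod_{j<i<u}\ph_i$ over the right fillings of $\si$ that have trace $\tau$ at $u$. In this sum, end pieces of $\tau$ on the right of $u$ are omitted from the filling. Put $W_{j,u}(\si,\tau)=w(\si)T_{j,u}(\si,\tau)$; this quantity treats left and right symmetrically. We have
\begin{equation}\label{rec}
\begin{aligned}
R_j(\si)&=\sum_\tau T_{j,u}(\si,\tau)\,\ph_u(\tau)\,R_u(\tau),\\
w(\tau)L_u(\tau)&=\sum_\si L_j(\si)\,\ph_j(\si)\,W_{j,u}(\si,\tau),
\end{aligned}
\end{equation}
the first when $u$ lies in the span, the second when $j$ does. Let $T^0_{j,u}$ be defined like $T_{j,u}$, but without the factors $\ph_i$. For open traces in a common sector, let $T^\rf_g$ and $W^\rf_g$ be the parts of $T_{0,g}$ and $W_{0,g}$ in which all of $(0,g)$ is refreshed. These do not depend on the lamps.

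\section{Crossings of an interval}\label{sec-line}

The values of the lamps play no role in the estimates of this section. Reflecting the line, or reading all words backwards, yields a chain of the same kind, and reversing a path changes its weight by a bounded factor.

Apply the gambler's ruin estimates for centred walks with bounded steps \cite[\S5.1]{LL} at the rest times. For $0<v\le v'<g$, they show that the paths inside $(0,g)$ from rest at $v$ to rest at $v'$, or from $v'$ to $v$, have
\begin{equation}\label{ruin}
\text{total weight}\ \asymp\ v(g-v')/g\,.
\end{equation}
The upper bound holds for arbitrary states at the two ends. So does the lower bound if $v$ and $v'$ are more than $\ell$ away from $0$ and $g$.

A \emph{crossing} is a path from $0$ to $g$ or from $g$ to $0$ that stays in $(0,g)$ in between. We always prescribe its first and last states, and call them \emph{admissible} if they have connectors leading into, respectively out of, $(0,g)$. By \eqref{ruin}:
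\begin{itemize}
\item crossings have total weight at most $C/g$, and at least $c/g$ if $g>\ell$ and the states are admissible;
\item end pieces have total weight at most $C$;
\item an excursion has depth $\ge d$ with probability at most $C/d$, and at least $c/d$ if its type is deep.
\end{itemize}

Let $\BB'$ be the set of traces without right excursions. Let $\be_g(\si)$ be the probability that all right excursions of $\si$ have depth less than $g$, and define $\be'_g$ likewise with left excursions. The entries of a trace are generated by a finite irreducible Markov chain, so
\begin{equation}\label{expo}
\sum_{\si\in\BB\cup\BB',\,|\si|=n}w(\si)\le Ce^{-cn},\qquad
\sum_{|\si|=n}w(\si)\be'_g(\si)\le Ce^{-cn/g}.
\end{equation}

\begin{lem}\label{cover}
{\rm(a)} For $g>\ell$ and admissible states, the pairs of an upward and a downward crossing that together refresh $(0,g)$ have total weight $\asymp g^{-2}$.

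{\rm(b)} A right excursion from $0$ has depth exactly $d$ with probability at most $Cd^{-2}$. If its type is deep and $d>\ell$, then with probability at least $cd^{-2}$ it has depth $d$ and refreshes $(0,d]$.
\end{lem}

\begin{proof}
Consider paths inside $(0,g)$ between rest at $1$ and rest at $g-1$. Cut such a path at its first and last visits to $i$. By \eqref{ruin} and \eqref{expo}, it fails to refresh $i$ with probability at most $Cg/(i(g-i))$. The squares of these numbers, summed over $C_0\le i\le g-C_0$, give less than $1/2$ if $C_0$ is large. The remaining sites can be refreshed by attaching a fixed loop at each end. Hence the pairs of such paths that refresh $(0,g)$ have weight at least $cg^{-2}$. Adding connectors gives (a).

For the lower bound in (b), take $g=d$, join the two paths by $t\,\rf\,t^{-1}$, and add connectors. For the upper bound, cut at the first and last visits to $d$, and apply \eqref{expo} to $\BB'$.
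\end{proof}

\begin{lem}\label{moments}
For all $x,y$, all $j<u$ and all $m,n\ge1$, with $g=u-j$,
$$
{\rm(a)}\ \ \sum_\tau T^0_{j,u}(\si,\tau)\,|\tau|^m\le C_m\,(g|\si|)^m,\qquad
{\rm(b)}\ \ \sum_{|\si|=n}w(\si)\,q^jR_j(\si)\le Ce^{-c\sqrt n}.
$$
The reflected statements hold as well.
\end{lem}

\begin{proof}
(a) By \eqref{expo}, an excursion from $j$ visits $u$ at least $n$ times with probability at most $Ce^{-cn/g}$. The end pieces with exactly $n\ge1$ visits to $u$ have weight at most $Cg^{-1}e^{-cn/g}$. Apply Minkowski's inequality to the at most $|\si|+1$ pieces.

(b) Let $d=\lceil\sqrt n\,\rceil$. If $(j,j+d]$ is refreshed, then $\prod_{i>j}\ph_i/q\le q^{-d}$. By Lemma \ref{cover}(b), the chain fails to refresh this interval during $n$ visits to $j$ with probability at most $Ce^{-cn/d}$.
\end{proof}

A single crossing is unlikely to refresh everything. We estimate the probability by the last visit argument of {\sc Dvoretzky and Erd\H os} \cite{DE}; compare also the study of cutpoints by {\sc James, Lyons and Peres} \cite{JLP}. From now on, $g_1$ is a sufficiently large constant.

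\begin{lem}\label{single}
Let $g\ge g_1$, $0\le d,d'<g$, and $\Lambda=\log(2+d)\log(2+d')/\log^2g$. A random crossing with admissible states refreshes $(d,g-d')$ with probability at least $c\Lambda$. It refreshes $(d,g^{1/8})\cup(g-g^{1/8},g-d')$ with probability at most $C\Lambda$.
\end{lem}

\begin{proof}
We may suppose that the crossing goes upwards. We first study the chain started at $0$ in the given state and conditioned to stay positive. This is the Doob transform by the function $\lim_nn\Prb[\text{reach $n$ before $0$}]$, which differs from the position by $O(1)$. Given its trace $\si$ at $s\ge1$, the pieces to the right of $s$ are independent excursions and a final piece, which is again a conditioned chain. The trace equals $\si$ with probability at most $Cw(\si)/s$. For $s>\ell$, with probability at least $c/s$ it has a single entry, a right excursion, and all its states are at rest.

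Let $U$ be the largest site in $(\ell,n]$ not refreshed by the conditioned chain started from rest, with $U=\ell$ if there is none. The function $\chi(n)=\Ex(1/U)$ is non-increasing. By Lemma \ref{cover}(b), this chain together with one excursion from rest to rest refreshes $(0,n]$ with probability at least $c\chi(n)$. The right pieces of an arbitrary trace $\si$ do so with probability at most $C|\si|\chi(n)$. Indeed, the final piece can be made to start from rest by changing its first word, and if $U>\ell$ then one of the excursions has to reach $U$.

Let $\pi(d,n)$ be the probability that the conditioned chain refreshes $(d,n]$. Decompose according to the last bottleneck $s\le n$, with $s=0$ if there is none. Using \eqref{expo}, we get
$$
\pi(d,n)\asymp\sum_{s=0}^d\frac{\chi(n-s)}{s+1}\,,\qquad0\le d\le n.
$$
(For the terms $s\le\ell$ of the lower bound, prescribe a beginning of the path that refreshes $(0,\ell+1]$.) From $\pi(n,n)=1$ we obtain $\chi(n)\le C/\log(2+n)$. From $\pi(An,An)=1$ we obtain $1\le C\chi(n)\log(An)+C/(A-1)$, which gives the reverse bound for a large fixed $A$. Thus
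\begin{equation}\label{pi}
\pi(d,n)\le C\,\frac{\log(2+d)}{\log(2+n)}\,,\quad\text{with $\asymp$ when }d\le n/2.
\end{equation}

Now cut the crossing at its first visit to $m=\lceil g/3\rceil$ and at its last visit to $g-m$. The middle parts have total weight $\asymp g$, whatever the two states are. So, up to a bounded density, the first part and the reversed last part are independent conditioned chains, stopped at distance $m$. Let $[z,g-z']$ be the range of the middle part. By \eqref{ruin}, given the outer parts, $\Prb[z\le v]\le Cv/g$, and likewise for $z'$. The event $\min\{z,z'\}\le g^{1/8}$ thus has probability $O(g^{-7/8})$. Outside it, the outer parts have to refresh the two short intervals, and \eqref{pi} gives the upper bound.

For the lower bound, let $n=\lfloor\ep g\rfloor$ with a small constant $\ep$. By monotonicity we may assume $d,d'\le n/2$. After reaching $m$, the conditioned chain returns to $v$ with probability at most $Cv/g$. By \eqref{pi}, the probability that it refreshes $(d,n]$ and also returns to $n$ after reaching $m$ is at most
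$$
C\log(2+d)\bigl(\ep/\log g+g^{-7/8}\bigr).
$$
For small $\ep$ and large $g$ this is less than $\pi(d,n)/2$. So the first part refreshes $(d,n]$ with probability at least $c\log(2+d)/\log g$. The last part is treated in the same way.

Finally, from rest at $n$, the chain makes an excursion that refreshes $(n,g-n)$ and stays below $g$ with probability at least $c/g$, by Lemma \ref{cover}(b). It leaves $(0,g)$ before its next rest at $n$ with probability at most $C/g$. Together with \eqref{ruin}, this shows that the middle part refreshes $(n,g-n)$ with probability at least $c$.
\end{proof}

Define
$$
\ka(g)=g^{-2}\ \text{ in the even sectors},\qquad
\ka(g)=\frac1{g\log^2(g+1)}\ \text{ in the odd sectors}.
$$
If both end pieces are on the left, let $\al_g(\si)$ be the number of deep right types in $\si$. If both are on the right, let $\al_g(\si)=1$. In the odd sectors, let $\al_g(\si)=\Ex[\log(2+D)\mid D<g]$, where $D$ is the maximal depth of the right excursions ($D=0$ if there are none). Define $\al'_g$ by reflection, and let $\al=\lim_g\al_g$. On $\TT$ these functions are at least $\log2$. They are at most $|\si|$ in the even sectors and at most $C\log(1+|\si|)$ in the odd ones.

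\begin{pro}\label{strip}
Let $g\ge g_1$ and $\si,\tau\in\TT$, and put $N=|\si|\,|\tau|$. Then
$$
W^\rf_g(\si,\tau)\ge c\;w(\si)\be_g(\si)\al_g(\si)\;\ka(g)\;w(\tau)\be'_g(\tau)\al'_g(\tau).
$$
If $N\le g^{7/4}$, the reverse inequality holds with $C$ in place of $c$. In all cases, $W^\rf_g(\si,\tau)\le Cw(\si)w(\tau)Ne^{C\sqrt N/g}$.
\end{pro}

\begin{proof}
Choose which right excursions of $\si$ reach $g$, and which left excursions of $\tau$ reach $0$. For some $\nu\ge0$, their numbers are $(\nu+1,\nu)$ if both end pieces are left, $(\nu,\nu+1)$ if both are right, and $(\nu,\nu)$ in the odd sectors. The choice determines how the two traces interleave in time, and it determines the states of all crossings. There are $2\nu+2$ crossings in the even sectors and $2\nu+1$ in the odd ones. The crossings and the remaining excursions can be filled in independently.

Take out the factor $w(\si)\be_g(\si)w(\tau)\be'_g(\tau)$. The terms with a given $\nu$ then contribute at most $(CN/g^2)^\nu/(\nu!)^2$ times $C\al_g(\si)\al'_g(\tau)g^{-2}$ in the even sectors, and times $C/g$ in the odd ones. This proves the last claim. It also shows that the terms with $\nu\ge1$ satisfy the asserted upper bound when $N\le g^{7/4}$.

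It remains to consider $\nu=0$. In the even sectors, Lemma \ref{cover}(a) applies. In the odd sectors there is one crossing, of weight $\asymp1/g$, and excursions from $0$ and from $g$ with maximal depths $D,D'<g$. By Lemma \ref{cover}(b) and independence, for $d>\ell$ the excursions from $0$ refresh $(0,d]$ with probability at least $c\Prb[D\ge d]$, and similarly at $g$. So Lemma \ref{single} gives the lower bound. If $N\le g^{7/4}$, then $\max\{D,D'\}>g-g^{1/8}$ has probability $O(g^{-1/8})$. Outside that event, the crossing has to refresh $(D,g^{1/8})\cup(g-g^{1/8},g-D')$, and Lemma \ref{single} gives the upper bound.
\end{proof}

\section{Green kernel asymptotics}\label{sec-green}

The aim of this section is the following theorem. The functions in it are constructed in \eqref{defH} below.

\begin{thm}\label{green}
There are a function $\Theta:\Ga\to(0,\infty)$ and harmonic functions $H_\zeta:\Ga\to(0,\infty]$, for $\zeta\in\overline\Ga\setminus\Ga$, each finite everywhere or infinite everywhere, such that the following holds for every $x$ as $y\to\zeta$.

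{\rm(a)} If $\zeta$ is one-sided, then $H_\zeta<\infty$ and $G(x,y)\sim\Theta(y)H_\zeta(x)$.

{\rm(b)} If $\zeta$ is two-sided and $H_\zeta=\infty$, then $G(x,y)\sim G(o,y)$.

{\rm(c)} If $\zeta$ is two-sided and $H_\zeta<\infty$, then $H_\zeta$ is not constant, the upper limit of $\Theta(y)H_\zeta(o)/G(o,y)$ is at most $1$, and
$$
G(x,y)=\bigl(1+o(1)\bigr)G(o,y)+\Theta(y)\bigl(H_\zeta(x)-H_\zeta(o)\bigr).
$$
\end{thm}

We first compare the weights $R_j(\si)$ with their value at one reference trace, uniformly in the lamps. Let $p$ be a large integer. In each sector, let $\star$ be the shortest trace with the following properties: all its states are at rest, its successive pieces lie on alternate sides, and it has at least $p$ excursions on each side. In addition it has exactly one letter, placed after the initial piece. When $\star$ is used at the site $j$, this letter is the element of $F$ for which $\ph_j(\star)=q$. The letter does not affect $L_j(\star)$ or $R_j(\star)$. Note that $\star\in\BB\cap\TT$.

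\begin{pro}\label{harnack}
For suitable $p$ and $C$, and all $x,y,j,\si$,
\begin{equation}\label{tame}
R_j(\si)\le C|\si|^pR_j(\star),\qquad L_j(\si)\le C|\si|^pL_j(\star).
\end{equation}
The first inequality persists if we count only fillings without bottlenecks in a given set $S$, where $S$ lies strictly to the left of the right end of the span. The reflected statement holds for the second one.
\end{pro}

\begin{proof}
Let $b$ be the right end of the span. For $j\ge b$ we have $R_j(\si)\le q^{-j}$ and $R_j(\star)\ge c^pq^{-j}$. We proceed by downward induction, assuming the inequality with a constant $A$ at all sites to the right of $j$.

Let $g_0>\ell+1$ be a large constant. For a right filling of $\si$, let $u=j+g$ be the first site $\ge j+g_0$ that is not refreshed or is the rightmost visited site. We distinguish two cases.

\smallskip\noindent
\underline{Case 1.} \emph{Fewer than $p$ excursions reach $u$.} Keep those excursions and the right end pieces. Replace their parts between $j$ and the nearest rest time by powers of $t^{\pm1}$, so that they are at rest at $j$. Discard the other excursions, and let $d$ be the maximum of their depths and $g_0-1$. Then $d<g$.

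Form a right filling of $\star$ as follows. Use the kept pieces in their original order. As the $p$-th excursion, take any excursion of depth $d$ that refreshes $(j,j+d]$. In the remaining places use $tt^{-1}$. Beyond $j+d$, the factors $\ph_i$ have not changed. On $(j,j+d]$ their product is now $1$, and it was at most $q^{g_0}$.

There are at most $p|\si|^{p-1}$ choices for the places of the kept excursions. The replacements cost a factor $C^p$. For given $d$, the discarded excursions have total probability at most $C_{g_0}|\si|d^{-2}$, and the new ones have probability at least $cd^{-2}$, by Lemma \ref{cover}(b). The new filling determines $d$. Therefore Case 1 contributes at most $C_{p,g_0}|\si|^pR_j(\star)$.

\smallskip\noindent
\underline{Case 2.} \emph{At least $p$ excursions reach $u$.} The trace $\tau$ at $u$ lies in $\BB\cup\BB'$, and $u\notin S$ if the filling contributes. Consider $\tau\in\BB$; the argument for $\BB'$ is the same.

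For a single piece with $n$ visits to $u$, set $\psi=e^{\ep n}$ if it does not refresh $u$, and $\psi=0$ if it does. Here $\ep>0$ is a small constant. By \eqref{ruin} and \eqref{expo}, an excursion satisfies $\Ex[\psi;\,n\ge1]\le Cg^{-2}$. It reaches $u$ with probability $0$ or at least $c/g$, so $\Ex\psi\le1$ when $g_0$ is large. For end pieces, the total of $\psi$ is at most $C$. As $|\tau|^p\le p!\,\ep^{-p}e^{\ep|\tau|}$, the fillings in question satisfy
$$
\sum\bar w\,|\tau|^p\le C\,p!\,\ep^{-p}\binom{|\si|}p(Cg^{-2})^p\le C^p|\si|^pg^{-2p},
$$
where end pieces beyond $u$ are omitted. By the induction hypothesis, Case 2 contributes at most
$$
A\,q^{g_0}C^p|\si|^p\sum_{u\ge j+g_0,\ u\notin S}g^{-2p}R_u(\star).
$$

On the other hand, we can build paths with trace $\star$ at both $j$ and $u$. Go from the starting point to the left of $j$, then to the right of $u$, and then to the end point. This takes at most three pieces inside $(j,u)$, each of total weight at least $c/g$. Add one excursion from $j$ of depth $g-1$ that refreshes $(j,u)$. Supply the other excursions required by the two traces as $tt^{-1}$ or $t^{-1}t$. In these paths $u$ is the first bottleneck after $j$, so
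$$
R_j(\star)\ge c^p\sum_{u\ge j+g_0,\ u\notin S}g^{-5}R_u(\star).
$$
Hence Case 2 contributes at most $A\,q^{g_0}g_0^5(C_1/g_0^2)^p|\si|^pR_j(\star)$, with $C_1$ independent of $p$ and $g_0$. Choose $g_0$ with $g_0^2\ge2C_1$, and then $p$ with $q^{g_0}g_0^52^{-p}\le1/2$. The induction closes for any $A\ge\max\{2C_{p,g_0},c^{-p}\}$.
\end{proof}

We fix this $p$. For open traces in a common sector and all $g\ge1$, we have
\begin{equation}\label{kappa}
W^\rf_g(\star,\star)\ge c\ka(g),\quad
\sum_{\si,\tau\in\BB}|\si|^pW^\rf_g(\si,\tau)|\tau|^p\le C\ka(g),\quad
\sum_\tau T^\rf_g(\star,\tau)\al(\tau)\le C.
\end{equation}
For large $g$, this follows from Proposition \ref{strip} and \eqref{expo}; in the third sum, the terms with $|\tau|>g^{3/2}$ are negligible by Lemma \ref{moments}(a). For bounded $g$, the first bound is given by a path that zigzags across $[0,g]$, and the others by Lemma \ref{moments}(a).

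\smallskip
{\bf The half-line.} Fix a sector, a site $J$, and an arbitrary configuration on $(J,\infty)$, which defines $\ph_j$ for $j>J$. A \emph{tame solution} is a non-zero family of functions $R_j:\TT\to[0,\infty)$, $j\ge J$, that satisfies the first relations in \eqref{rec} and \eqref{tame}, with $u=j+1$ and summation over $\TT$.

Write $h(j)=R_j(\star)$. By \eqref{kappa} and Lemma \ref{moments}(a), $h(j)\asymp h(j+1)$. Thus $h>0$, and $R_j>0$ by Proposition \ref{strip}. The solution defines a Markov chain $(\si_j)_{j\ge J}$ on $\TT$ with transition probabilities
$$
T_{j,j+1}(\si,\tau)\,\ph_{j+1}(\tau)\,R_{j+1}(\tau)/R_j(\si).
$$

\begin{thm}\label{unique}
Any two tame solutions are proportional. The associated chain has a trivial tail $\si$-algebra, for every initial distribution. Exactly one of the following holds.

{\rm(i)} The solution is \emph{free}: almost surely there are finitely many bottlenecks, and $\inf_{j,\si}R_j(\si)>0$.

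{\rm(ii)} The solution is \emph{pinned}: almost surely $\si_j=\star$ for infinitely many $j$.
\end{thm}

\begin{proof}
In this proof, constants may depend on $J$ and on the solution.

We first choose an initial distribution. Extend the configuration to the left of $J$ by a single non-trivial lamp at $J-\ell-1$. Place at that site those end points of the paths which lie on the left. Set $\ph_J=1$, which amounts to averaging over the $q$ values of the lamp at $J$. This defines left weights $L_j$, $j\ge J$, to which Proposition \ref{harnack} applies. Connectors show that $L_J>0$ on $\TT$. By Lemma \ref{moments}(b), $\sum L_JwR_J<\infty$, and we normalize this sum to be $1$. With this initial distribution,
$$
\Prb[\si_j=\si]=L_j(\si)\,w(\si)\,\ph_j(\si)\,R_j(\si).
$$
Write $Z(j)=L_j(\star)$, so that $Z(j+1)\ge cZ(j)$. For $J<s<u$, call $(s,u)$ a \emph{gap} if $s$ and $u$ are consecutive bottlenecks. By \eqref{tame} and \eqref{kappa},
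\begin{equation}\label{gap}
\Prb[(s,u)\text{ is a gap}]\asymp\Prb[(s,u)\text{ is a gap},\ \si_s=\si_u=\star]\asymp Z(s)\ka(u-s)h(u).
\end{equation}
Let $\Omega_0$ be the event that there are finitely many bottlenecks, and $\Omega_1$ its complement. Let $E$ be a tail event.

\smallskip\noindent
\underline{Step 1.} \emph{$E$ is trivial on $\Omega_0$.} Suppose that $\Prb(\Omega_0)>0$, and set
$$
U^E_j(\si)=R_j(\si)\,\Prb[E,\text{ no bottleneck after }j\mid\si_j=\si].
$$
Then $U^E_j(\si)=\sum_{\tau\notin\BB}T^\rf_g(\si,\tau)U^E_{j+g}(\tau)$. Also $U^E_{j+g}(\tau)\le C|\tau|^ph(j)/\ka(g)$, by \eqref{tame} and \eqref{kappa}. By Lemma \ref{moments}(a) with large $m$, the sum over $|\tau|>g^{3/2}$ tends to $0$ as $g\to\infty$. For the other $\tau$, Proposition \ref{strip} gives $T^\rf_g(\si,\tau)\asymp\al(\si)T^\rf_g(\star,\tau)$ once $g$ is large. Hence
\begin{equation}\label{U}
U^E_j(\si)\asymp\al(\si)\,U^E_j(\star),\quad\text{uniformly in }j,\si,E.
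\end{equation}
Write $U_j$ when $E$ is the whole space. By \eqref{U}, the ratio $U^E_j/U_j$ varies over $\TT$ by a bounded factor only. By martingale convergence, its value at $\si_j$ tends to $\mathbf 1_E$ almost surely on $\Omega_0$. So the limits $0$ and $1$ cannot both occur there with positive probability.

\smallskip\noindent
\underline{Step 2.} \emph{If $\Prb(\Omega_0)>0$ then $\Prb(\Omega_1)=0$.} By \eqref{U} and the third bound in \eqref{kappa}, $0<U_J(\star)\le CU_s(\star)$. Thus $R_s\ge U_s\ge c$ on $\TT$ for all $s$. The site $s$ is the last bottleneck with probability at least $cZ(s)U_s(\star)$. A decomposition at the first bottleneck gives $h(J)\ge c\sum_u\ka(u-J)h(u)$. Consequently
$$
\sum_sZ(s)<\infty,\qquad\sum_{u>|J|}\ka(u)h(u)<\infty.
$$
By \eqref{gap},
\begin{equation}\label{Pi}
\Pi(v)=\sum_{J<s\le v<u}Z(s)\ka(u-s)h(u)\quad\text{satisfies}\quad\liminf_{v\to\infty}\Pi(v)\ge c\Prb(\Omega_1).
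\end{equation}
We show that this lower limit is $0$. Let $r=2^n$ and $v\in[r,2r]$. If $u-s>r/2$, then $u-s\ge u/5$. These terms therefore add up to at most $C\sum_{u>r}\ka(u)h(u)$, which tends to $0$.

In the other terms, $s$ and $u$ lie in $[r/2,3r]$. Let $A_n$ and $B_n$ be the sums of $Z$ and of $\ka h$ over that interval. Both sequences are summable. By the weak type inequality for the Hardy--Littlewood maximal function, there is $v\in[r,2r]$ such that for all $1\le g\le r/2$,
$$
\sum_{|s-v|\le g}Z(s)\le\frac{CgA_n}r\,,\qquad\sum_{|u-v|\le g}h(u)\le\frac{CgB_n}{r\ka(r)}\,.
$$
Group the terms by the dyadic size $g$ of $u-s$. For this $v$, they add up to at most
$$
CA_nB_n\sum_{g=1,2,4,\dots,r/2}\frac{g^2\ka(g)}{r^2\ka(r)}\le C\,nA_nB_n\,.
$$
Since $\sum_n\sqrt{A_nB_n}<\infty$, we have $\liminf nA_nB_n=0$, as required.

\smallskip\noindent
\underline{Step 3.} \emph{If $\Prb(\Omega_1)=1$ then $E$ is trivial.} Let $S\subset(J,\infty)$. Apply Proposition \ref{harnack} to the left weights without bottlenecks in $S$, and use \eqref{expo}. We find that, given that the first bottleneck in $S$ is $s$,
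\begin{equation}\label{first}
\Prb[\,|\si_s|>M\,]\le Ce^{-cM}\quad\text{and}\quad\Prb[\si_s=\star]\ge c,
\end{equation}
uniformly in $S$ and $s$.

Put $f(s)=\Prb[E\mid\si_{s+g_1}=\star]$. Call $s$ \emph{high} if $f(s)>2/3$, and \emph{low} if $f(s)<1/3$. We claim that on $E$, almost surely all but finitely many bottlenecks are high. If $|\si_s|\le M$, then the conditional probability of $\si_{s+g_1}=\star$ is at least some $c_M>0$, by Proposition \ref{strip} and \eqref{tame}. If in addition $s$ is not high, then $\Prb[E^c\mid\si_s]\ge c_M/3$. Let $S$ be the set of sites $\ge m$ that are not high. By \eqref{first},
$$
\Prb[E,\text{ some bottleneck in }S]\le Ce^{-cM}+\Prb\Bigl[E,\ \sup_{j\ge m}\Prb[E^c\mid\si_j]\ge c_M/3\Bigr].
$$
Letting $m\to\infty$ and then $M\to\infty$ proves the claim. In the same way, on $E^c$ all but finitely many bottlenecks are low.

Call a pair $s<u$ \emph{mixed} if one of its sites is high and the other low. If $(s+g_1,u+g_1)$ is then a gap with trace $\star$ at both ends, the martingale $\Prb[E\mid\si_j]$ crosses $[1/3,2/3]$ during that gap. The expected number of crossings is finite by Doob's inequality. So \eqref{gap} yields
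$$
\Sigma=\sum_{s<u\text{ mixed}}Z(s)\ka(u-s)h(u)<\infty.
$$

Suppose that $0<\Prb(E)<1$, and run two independent copies of the chain. With positive probability, the first is in $E$ and the second in $E^c$. Their sets of bottlenecks are then infinite and eventually disjoint, so they alternate infinitely often. This gives infinitely many quadruples $s<s'<u<u'$ in which $(s,u)$ is a gap of the first copy with high ends, and $(s',u')$ is a gap of the second with low ends.

We exchange the right ends, as in the path switching argument of {\sc Karlin and McGregor} \cite{KM}. The length $u'-s$ is at most twice that of the longer gap, and $u-s'$ is at most that of the shorter one. Hence
$$
\ka(u-s)\,\ka(u'-s')\le C\,\ka(u'-s)\,\ka(u-s').
$$
The pairs $s<u'$ and $s'<u$ are mixed. By \eqref{gap}, the expected number of such quadruples is at most $C\Sigma^2<\infty$, a contradiction.

\smallskip
Thus the tail is trivial. Our initial distribution charges all of $\TT$, so the same holds for any other one. Step 2 gives (i) when $\Prb(\Omega_0)>0$. Otherwise \eqref{first}, with $S=[m,\infty)$, shows that $\star$ occurs infinitely often with positive probability, and (ii) follows.

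Finally, if $R$ and $R'$ are tame solutions, then so is $R+R'$. For its chain, $R_j(\si_j)/(R_j+R'_j)(\si_j)$ is a bounded martingale. The limit is constant, so $R_J$ and $R'_J$ are proportional. The same holds at every $j>J$, with the same factor by \eqref{rec}.
\end{proof}

\begin{cor}\label{limit}
Consider a sequence of pairs $(x,y)$ for which the right end of the span tends to $+\infty$. Suppose that for each $j\ge J$, the sector at $j$ and the factor $\ph_{j+1}$ are eventually the given ones. Then $R^{x,y}_j/R^{x,y}_J(\star)$ converges on $\TT$ to the tame solution with $h(J)=1$.
\end{cor}

\begin{proof}
The sequence is pointwise bounded by \eqref{tame} and \eqref{kappa}. By \eqref{tame} and Lemma \ref{moments}(a), dominated convergence applies in \eqref{rec}. So every accumulation point is a tame solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{green}]
For all $x$, $j$, $\si$, the limits
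$$
\bar R^x_j(\si)=\lim_{y\to\zeta}\frac{R^{x,y}_j(\si)}{R^{o,y}_0(\star)}\,,\qquad
\bar L^x_j(\si)=\lim_{y\to\zeta}\frac{L^{x,y}_j(\si)}{L^{o,y}_0(\star)}
$$
exist. Indeed, if $b(\zeta)<+\infty$, the first quotient is eventually constant. Otherwise take $J$ far to the right of $0$, $j$, $b(x)$, and of $k(\zeta)$ if that is finite. Then $R^{x,y}_J=R^{o,y}_J$. Express numerator and denominator through $R^{o,y}_J$ by \eqref{rec}, where only open traces contribute. Now apply Corollary \ref{limit} and dominated convergence. The left side is symmetric. The limits inherit \eqref{rec} and \eqref{tame}, and they are positive at $\star$. We define
\begin{equation}\label{defH}
\Theta(y)=q^{-1}L^{o,y}_0(\star)R^{o,y}_0(\star),\qquad
H_\zeta(x)=\sum_\si\bar L^x_j(\si)\,w(\si)\,\ph_j(\si)\,\bar R^x_j(\si).
\end{equation}
Here $j$ is any site that lies in the span of $(x,y)$ for all $y$ near $\zeta$. By \eqref{rec}, the sum does not depend on $j$.

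Suppose, by symmetry, that $b(\zeta)=+\infty$, and take $j$ far to the right of $x$. Splitting off the first word gives $L^{x,y}_j=\sum_z\mu(z)L^{xz,y}_j$, while $\ph_j$ and $R_j$ are the same for $x$ and its neighbours. So $H_\zeta$ is harmonic. By irreducibility it is finite everywhere or nowhere.

\smallskip
(a) If $\zeta$ is one-sided, then $L^{x,y}_j$ is eventually constant. By \eqref{tame} and Lemma \ref{moments}(b), dominated convergence applies in \eqref{cut}.

\smallskip
(b), (c) Let $\zeta$ be two-sided. Fatou's lemma in \eqref{cut} gives
$$
\liminf_{y\to\zeta}G(x,y)/\Theta(y)\ge H_\zeta(x).
$$
Take a sequence $y\to\zeta$ along which $K(\cdot,y)\to f$ and $\Theta(y)/G(o,y)\to\vartheta$. Then $\vartheta=0$ if $H_\zeta=\infty$, and $f\ge\vartheta H_\zeta$ otherwise.

Let $x$ and $x'$ differ only in the lamp at $j$. They have the same weights $L_j$ and $R_j$, and their factors $\ph_j$ and $\ph'_j$ differ only on $\BB$. By \eqref{tame} and \eqref{expo}, dominated convergence gives
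\begin{equation}\label{diff}
\frac{G(x,y)-G(x',y)}{\Theta(y)}\to\sum_{\si\in\BB}\bar L^x_j(\si)\,w(\si)\bigl(\ph_j(\si)-\ph'_j(\si)\bigr)\bar R^x_j(\si).
\end{equation}
The limit is finite, and it equals $H_\zeta(x)-H_\zeta(x')$ when $H_\zeta<\infty$. Hence $f$ in case (b), and $f-\vartheta H_\zeta$ in case (c), is a non-negative harmonic function of the position alone. It is constant, because the walk on $\Z$ is recurrent. This proves the asymptotic formulas.

It remains to see that $H_\zeta$ is not constant in (c). Let $G_M$ be the part of \eqref{cut}, at $j=0$, with $|\si|\le M=|\star|$. Let $X_n$ be the $\mu$-walk started at $o$, and $E_n$ the event that at most $M$ of $X_0,\dots,X_n$ have position $0$. For $y$ near $\zeta$ we have $G_M(o,y)\le\Ex[G_M(X_n,y);E_n]$. Dividing by $\Theta(y)$ and passing to the limit in these finite sums, we get $q\,w(\star)\le\Ex[H_\zeta(X_n);E_n]$. Since $\Prb(E_n)\to0$, the function $H_\zeta$ is unbounded.
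\end{proof}

\section{The Martin compactification}\label{sec-martin}

Let $\CC(\zeta)$ be the set of accumulation points of $K(\cdot,y)$ as $y\to\zeta$. Since $\overline\Ga$ is compact, $\MM$ is the union of these sets. When $H_\zeta$ is finite, put $K_\zeta=H_\zeta/H_\zeta(o)$.

\begin{thm}\label{martin}
Let $\mu$ be any irreducible, finitely supported, centred probability measure on $F\wr\Z$, and let $\zeta\in\overline\Ga\setminus\Ga$.

{\rm(i)} If $\zeta$ is one-sided, then $\CC(\zeta)=\{K_\zeta\}$.

{\rm(ii)} If $\zeta$ is two-sided and $H_\zeta=\infty$, then $\CC(\zeta)=\{1\}$.

{\rm(iii)} If $\zeta$ is two-sided and $H_\zeta<\infty$, then $\CC(\zeta)$ is the non-degenerate segment
$$
\{(1-\theta)+\theta K_\zeta:\ 0\le\theta\le1\}.
$$
A sequence $y_n\to\zeta$ converges to the point with parameter $\theta$ if and only if $\Theta(y_n)H_\zeta(o)/G(o,y_n)\to\theta$.
\end{thm}

Everything here follows from Theorem \ref{green}, except that each $\theta\in[0,1]$ occurs in (iii). For this we apply Theorem \ref{unique} a second time, now looking back from the far end of $y$.

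\begin{lem}\label{ends}
Suppose that $j_n\to+\infty$ and that $b(y_n)-j_n$ is a constant greater than $\ell$. Suppose also that the position of $y_n$ minus $j_n$ is a positive constant or tends to $-\infty$. Then for each $x$,
$$
K(x,y_n)\sim L^{x,y_n}_{j_n}(\star)\big/L^{o,y_n}_{j_n}(\star).
$$
\end{lem}

\begin{proof}
Shift $j_n$ to the origin, and pass to a subsequence along which all lamps converge. By the reflected Corollary \ref{limit}, the left weights at $j_n$ for $x$ and for $o$, each divided by its value at $\star$, converge on $\TT$ to the same function. Only open traces contribute to \eqref{cut} at $j_n$. The function $q^{j_n}R_{j_n}$ is eventually independent of $n$, and it is the same for $x$ and $o$. Dominated convergence applies by \eqref{tame} and Lemma \ref{moments}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{martin}]
Let $\zeta=(\eta,k,-\infty,+\infty)$ with $H_\zeta<\infty$. Let $V_n$ be the set of $y\in\Ga$ such that the lamps agree with $\eta$ on $[-n,n]$, $a(y)<-n$, $b(y)>n$, and the position equals $k$, exceeds $n$, or is below $-n$, according as $k$ is finite, $+\infty$ or $-\infty$. These sets describe convergence to $\zeta$. We take $n>|k|$ if $k$ is finite, and we fix a non-trivial $f_0\in F$.

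\smallskip
\emph{The parameters form an interval.} Let $y\in V_n$ and $b=b(y)$. If $b>n+1$, switch off the lamp at $b$, set the lamp at $b-1$ to $f_0$, and move the lamplighter to $b-1$ if he stands at $b$. If $b=n+1$, set the lamp at $b$ to $f_0$. By such moves and their mirror images, all elements of $V_n$ are joined inside $V_n$ to one and the same element $z_n$.

The left weights in Lemma \ref{ends} do not see a move at the right end. Arguing along subsequences, we conclude that for fixed $x$ each move changes $K(x,\cdot)$ by at most $\ep_n$, where $\ep_n\to0$. So the accumulation values of $K(x,\cdot)$ at $\zeta$ form an interval. Now choose $x$ with $K_\zeta(x)\ne1$.

\smallskip
\emph{The value $\theta=0$ occurs.} Let $Y\subset V_n$ consist of the elements that differ from $z_n$ only in lamps outside $[-n-1,n+1]$. By recurrence on $\Z$, we have $\sum_{y\in Y}G(o,y)=\infty$. On the other hand, $q\,w(\star)\Theta(y)$ is the contribution to $G(o,y)$ of the paths with trace $\star$ at $0$. These paths have finite total weight, so $\sum_{y\in Y}\Theta(y)<\infty$. Thus $\Theta(y)/G(o,y)$ has infimum $0$ on each $V_n$.

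\smallskip
\emph{The value $\theta=1$ occurs.} Fix a large $J$. Run the chain of \S\ref{sec-paths} from rest at $0$ until its $m$-th return to rest at $0$. Then continue by letters $t^{\pm1}$ to $k$, or to $\pm(J+1)$ if $k=\pm\infty$. Let $\si^m$ and $\tau^m$ be the traces of this path at $-J$ and $J$. Let $E_m$ be the event that $[-J,J]$ is refreshed, and that both traces have length at most $Cm$ and at least $cm$ deep types on each side. By the law of large numbers, $\Prb(E_m)\to1$ for suitable $c,C$. From \eqref{rec} and \eqref{defH},
\begin{equation}\label{lowerH}
H_\zeta(o)\ge c_J\sum_m\Ex\bigl[\bar L^o_{-J}(\si^m)\,\bar R^o_J(\tau^m);\,E_m\bigr].
\end{equation}
As this is finite, the tame solutions on the two sides cannot both be free. Say that the right one is pinned.

Let $\Prb^x$ be the law of its chain with marginals $\bar L^x_jw\ph_j\bar R^o_j/H_\zeta(x)$, for large $j$. For such $j$ we have $\bar L^o_j>0$ on $\TT$, by Proposition \ref{strip}. On the $\si$-algebra generated by $\si_j,\si_{j+1},\dots$, the density of $\Prb^x$ with respect to $\Prb^o$ is
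$$
\bar L^x_j(\si_j)\big/\bigl(K_\zeta(x)\bar L^o_j(\si_j)\bigr).
$$
This reversed martingale tends to $1$ almost surely, because the tail is trivial. Also $\si_j=\star$ infinitely often. So there are sites $j_n\to\infty$ with $\bar L^x_{j_n}(\star)/\bar L^o_{j_n}(\star)\to K_\zeta(x)$ for every $x$.

Let $y_n$ have the lamps of $\eta$ on $(a_n,j_n]$, the lamp $f_0$ at $a_n$ and at $b_n=j_n+\ell+1$, and no other lamps. Let its position be $k$, $b_n$ or $a_n$, according as $k$ is finite, $+\infty$ or $-\infty$. If $a_n\to-\infty$ fast enough, then $y_n\to\zeta$ and the right hand side in Lemma \ref{ends} tends to $K_\zeta(x)$ for all $x$. Hence $K(\cdot,y_n)\to K_\zeta$.
\end{proof}

We remark that the theorem also applies to walks with drift at their spectral radius. Let $\mu$ be irreducible and finitely supported, and let $\rho$ be the minimum of $\sum e^{sk}\mu(\eta,k)$, attained at $s=s_0$. The measure $e^{s_0k}\mu(\eta,k)/\rho$ is centred. Its spectral radius is $1$, as one sees by confining the lamplighter to a long interval, so that of $\mu$ is $\rho$. Its Martin kernel differs from that of $\mu$ at the eigenvalue $\rho$ by a factor depending only on $x$. The two compactifications therefore coincide.

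\section{A criterion for the occurrence of segments}\label{sec-arcs}

Let $\la_n$ be the maximum of $q^nG(o,y)$ over all $y$ such that the span of $(o,y)$ is $[0,n]$ or $[-n,0]$, and the position of $y$ is one of its two ends. For simple random walk on the Diestel-Leader graph, the estimates of \cite{BW1} give $\la_n\asymp1/n$.

\begin{thm}\label{dichotomy}
Exactly one of the following holds.

{\rm(a)} The sequence $\la_n$ is bounded, and $K(\cdot,y)\to1$ at every two-sided point.

{\rm(b)} The sequence $\la_n$ grows exponentially. There are a half-line, a periodic configuration on it, and $k\in\{0,\pm\infty\}$ such that $H_\zeta<\infty$ for every two-sided $\zeta$ with position $k$ that extends this configuration. In particular, $\MM$ contains non-degenerate segments.
\end{thm}

\begin{proof}
We use the notation and conventions of the proof of Theorem \ref{unique}, in a sector whose initial piece is on the left. Complete the trace $\star$ at $s$ by short right pieces, one of which switches on the lamp at $s+1$. This gives
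\begin{equation}\label{Zla}
Z(s)\le C\la_{s-J+\ell+2}\,.
\end{equation}

(a) Suppose that $\la_n$ is bounded, and consider a pinned solution. Sum \eqref{Pi} over $v\in[r,2r]$ for large $r$, and use \eqref{Zla}. The coefficient of $h(u)$ is at most $Cr^2\ka(u)$ if $u\ge4r$, and at most $C\sum_{g\le5r}g\ka(g)$ otherwise. Hence
$$
\sum_{u>r}\ka(u)h(u)\ge\frac c{r\log r}\ \text{ (even sector)},\qquad
\sum_{u>r}\ka(u)h(u)\ge\frac cr\ \text{ (odd sector)}.
$$
Let $\tau$ have length at most $Cm$ and at least $cm$ deep right types, with $m$ large. Then $\be_g(\tau)\ge c$ for $g\ge m$. By Proposition \ref{strip},
$$
R_J(\tau)\ge c\sum_{g\ge m}\al_g(\tau)\ka(g)h(J+g).
$$
This is at least $c/\log m$ in the even sector, and at least $c/m$ in the odd one. Free solutions satisfy the same bounds, being bounded below.

At a two-sided point, the sector is odd on at most one of the two half-lines. So \eqref{lowerH} gives $H_\zeta(o)\ge c\sum_m1/(m\log m)=\infty$.

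\smallskip
(b) Suppose that $\la_n$ is unbounded, say along elements $y$ with span $[0,n]$. Put $u=n-\ell-1$. We have $L_1(\star)\ge c$ and $q^uR_u(\star)\ge c$. By \eqref{tame} and Lemma \ref{moments}(b), there is a constant $M$ such that half of $G(o,y)$ comes from paths whose traces at $1$ and $u$ have length at most $M$. These traces are open and lie in a common sector. So one pair of them satisfies
$$
\ph_1(\si)\,W_{1,u}(\si,\tau)\,\ph_u(\tau)\ge c\,q^nG(o,y).
$$
By Proposition \ref{strip}, we can join them to $\star$ at $1-g_1$ and at $u+g_1$ at bounded cost. We obtain a configuration on some interval $[0,g]$, trivial at both ends, with $T_{0,g}(\star,\star)\ge2$.

Repeat this configuration periodically, and consider the tame solution in the same sector. By \eqref{rec}, $Z$ grows exponentially and $h$ decays exponentially. By \eqref{Zla}, $\la_n$ grows exponentially. The solution is not bounded below, so it is pinned.

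Let $\zeta$ be two-sided with these lamps on a right half-line. Let its position be $0$ if the sector is even, and $+\infty$ if it is odd. Decompose $\bar R^o_J$ at the first bottleneck after $J$. Using \eqref{tame}, the reflected Lemma \ref{moments}(a) and \eqref{expo}, we get
\[
H_\zeta(o)\le C\sum_{g\ge1}\sum_\si\sum_{\tau\in\BB}|\si|^pW^\rf_g(\si,\tau)|\tau|^ph(J+g)\le C\sum_{g\ge1}g^ph(J+g)<\infty.\qedhere
\]
\end{proof}

\section{A remark on the standard generators}\label{sec-standard}

For the Diestel-Leader generators of $\Z_q\wr\Z$, the Martin boundary of simple random walk lies in a product of two compactified trees \cite{BW1}. It is therefore totally disconnected. The most familiar generating set behaves differently.

\begin{cor}\label{standard}
Consider simple random walk on $F\wr\Z$ with respect to $t^{\pm1}$ and the non-trivial elements of $F$. Every non-constant element of $\CC(\zeta)$ determines the whole configuration of $\zeta$. The Martin boundary contains uncountably many non-degenerate segments, any two of which meet only in the constant function $1$.
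\end{cor}

\begin{proof}
Adding the identity to the generators multiplies $G$ by a constant. The lamplighter then moves to each neighbour with probability $1/(q+2)$, and otherwise randomizes his lamp.

Consider a trajectory from $0$ to $n$ inside $[0,n]$, and let $B$ be the set of sites in $[0,n]$ whose lamps it does not randomize. It contributes its probability times $q^{|B|}$ to $q^{n+1}G(o,t^n)$. Now $q^{|B|}$ is at least the number of subsets of $B$. For the subset $\{0=s_0<\dots<s_m=n\}$, retain only the trajectories that visit each $s_i$ once. The gambler's ruin formula gives
$$
q^{n+1}G(o,t^n)\ge\sum_{0=s_0<\dots<s_m=n}\ \prod_{i=1}^m\frac1{(q+2)(s_i-s_{i-1})}\,.
$$
The right hand side grows exponentially, because $\sum_g1/((q+2)g)>1$. So we are in case (b) of Theorem \ref{dichotomy}, and uncountably many configurations carry a non-degenerate segment.

Let $\zeta$ have configuration $\eta$ and $H_\zeta<\infty$. Let $x$ have the lamp $\eta(j)$ at $j$, and let $x'$ differ from $x$ in that lamp only. For $y$ near $\zeta$, the difference $G(x,y)-G(x',y)$ is the total weight of the trajectories from $x$ to $y$ that never randomize the lamp at $j$. Deleting the single letter of $\star$ shows that it is at least $cL^{x,y}_j(\star)R^{x,y}_j(\star)$. By Theorem \ref{green}(a) or \eqref{diff}, we get $H_\zeta(x)>H_\zeta(x')$. Thus $\eta(j)$ is the unique state of the lamp at $j$ that maximizes $(1-\theta)+\theta K_\zeta$, for any $\theta>0$. In particular, segments belonging to different configurations meet only in $1$.
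\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} Amir, G., and Kozma, G.: \emph{Every exponential group supports a positive harmonic function}, arXiv:1711.00050.

\bibitem{Anc} Ancona, A.: \emph{Positive harmonic functions and hyperbolicity}, in: Potential Theory, Surveys and Problems, Lecture Notes in Math. 1344, Springer, 1988, 1--23.

\bibitem{BW1} Brofferio, S., and Woess, W.: \emph{Green kernel estimates and the full Martin boundary for random walks on lamplighter groups and Diestel-Leader graphs}, Ann. Inst. H. Poincar\'e Probab. Statist. 41 (2005), 1101--1123.

\bibitem{BW2} Brofferio, S., and Woess, W.: \emph{Positive harmonic functions for semi-isotropic random walks on trees, lamplighter groups, and DL-graphs}, Potential Anal. 24 (2006), 245--265.

\bibitem{DE} Dvoretzky, A., and Erd\H os, P.: \emph{Some problems on random walk in space}, Proc. Second Berkeley Symposium, 1951, 353--367.

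\bibitem{Gia} Giacomin, G.: \emph{Random Polymer Models}, Imperial College Press, 2007.

\bibitem{JLP} James, N., Lyons, R., and Peres, Y.: \emph{A transient Markov chain with finitely many cutpoints}, arXiv:0706.2013.

\bibitem{KV} Kaimanovich, V. A., and Vershik, A. M.: \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983), 457--490.

\bibitem{KM} Karlin, S., and McGregor, J.: \emph{Coincidence probabilities}, Pacific J. Math. 9 (1959), 1141--1164.

\bibitem{Kni} Knight, F. B.: \emph{Random walks and a sojourn density process of Brownian motion}, Trans. Amer. Math. Soc. 109 (1963), 56--86.

\bibitem{LL} Lawler, G. F., and Limic, V.: \emph{Random Walk: A Modern Introduction}, Cambridge Univ. Press, 2010.

\bibitem{LP} Lyons, R., and Peres, Y.: \emph{Poisson boundaries of lamplighter groups: proof of the Kaimanovich--Vershik conjecture}, J. Eur. Math. Soc. 23 (2021), 1133--1160.

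\bibitem{NS} Ney, P., and Spitzer, F.: \emph{The Martin boundary for random walk}, Trans. Amer. Math. Soc. 121 (1966), 116--132.

\bibitem{Ray} Ray, D.: \emph{Sojourn times of diffusion processes}, Illinois J. Math. 7 (1963), 615--630.

\bibitem{Rev} Revelle, D.: \emph{Heat kernel asymptotics on the lamplighter group}, Electron. Comm. Probab. 8 (2003), 142--154.

\bibitem{Wbook} Woess, W.: \emph{Random Walks on Infinite Graphs and Groups}, Cambridge Tracts in Math. 138, Cambridge Univ. Press, 2000.

\bibitem{Woe} Woess, W.: \emph{Lamplighters, Diestel-Leader graphs, random walks, and harmonic functions}, Combin. Probab. Comput. 14 (2005), 415--433.

\end{thebibliography}
\end{document}
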